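# Easy-Axis Quantum Ferromagnets in Mixed Fields Are StoqMA-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the ground energy of easy-axis XYZ ferromagnets in longitudinal fields of mixed sign. For the classical ferromagnetic Ising model, this problem is a minimum cut computation, and the partition function was recently shown to be approximable in subexponential time. We show that both kinds of tractability are lost once an exchange term of any fixed strength is present.

For every fixed easy-axis interaction that is not classical, estimating the ground energy is StoqMA-complete, even on bipartite graphs. This includes the ferromagnetic XXZ model at every anisotropy above the Heisenberg point, and the Ising-like XXZ antiferromagnet on bipartite graphs. At every fixed temperature, it is also NP-hard to approximate the partition function within an exponential factor on bipartite graphs of sufficiently large constant degree. The main technical step is a spectral analysis of a ferromagnetic block of logarithmic size, which acts as a qubit that feels only Ising couplings.

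## 1 Introduction

Ferromagnets are the standard example of a tractable spin system. The ground energy of a ferromagnetic Ising model with arbitrary local fields is a minimum cut [PR75]. Its partition function has a fully polynomial randomized approximation scheme (FPRAS) when all fields have the same sign [JS93], and is #BIS-equivalent when the signs are mixed [GJ07]. Even the mixed case is now known to admit an approximation scheme running in time $\exp(\widetilde O(n^{1/3}))$ [LY26].

The quantum counterpart of this model is the XYZ model. Given a graph with one qubit per vertex, weights $w_{uv}\ge 0$ and real fields $f_v$, its Hamiltonian is

$$
H=\sum_{uv\in E}w_{uv}\,h_{uv}+\sum_v f_vZ_v,\qquad
h_{uv}:=-\big(J_xX_uX_v+J_yY_uY_v+J_zZ_uZ_v\big). \tag{1}
$$

Here $X,Y,Z$ are the Pauli matrices and $J=(J_x,J_y,J_z)$ is fixed. The choice $J_x=J_y=0<J_z$ gives the Ising ferromagnet. The choice $J_x=J_y$ gives the XXZ model, whose Heisenberg point is $J_x=J_y=J_z$.

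There are two lines of algorithmic results for quantum ferromagnets. Bravyi and Gosset [BG17] gave an FPRAS for $J_z=0$ and $J_x\ge|J_y|$, with fields of arbitrary sign. When $J_z\ge\max\{|J_x|,|J_y|\}$ and the fields have a common sign, the Lee–Yang theorem of Suzuki and Fisher [SF71] applies. It was used in [HMS20] to obtain a quasi-polynomial algorithm for XXZ ferromagnets in a nonzero field. Neither line covers a dominant $ZZ$ coupling together with mixed fields, which is exactly the setting where minimum cuts solve the classical model. This raises the following question: does the tractability of ferromagnets in mixed fields survive quantum exchange?

In this work, we answer the question negatively for every easy-axis interaction.

**Hardness of the ground energy:** We show that the problem is StoqMA-complete, and hence as hard as the ground energy of an arbitrary stoquastic local Hamiltonian. The complexity therefore jumps from P to StoqMA-complete as soon as $J_x$ or $J_y$ is nonzero. The source of hardness is a repulsion hidden in the exchange term. Two qubits in opposing fields can share one down spin, so that pushing one of them up pushes the other down. Eliminating such a pair leaves an antiferromagnetic coupling between its neighbors.

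**Hardness at constant temperature:** The same mechanism works with bounded degrees and bounded coefficients. There it gives NP-hardness of approximating the partition function within a factor $e^n$. In particular, the algorithm of [LY26] has no counterpart for these quantum ferromagnets unless NP has randomized algorithms with running time $\exp(n^{o(1)+1/3})$ for Max-Cut on $n$-vertex cubic graphs.

## 2 Main results and technical overview

**Definition 1.** A rational triple $J$ is *easy-axis* if $|J_z|>\max\{|J_x|,|J_y|\}>0$. It is an *easy-axis ferromagnet* if, in addition, $J_z>0$ and $J_x+J_y\ge0$.

We write $\lambda_{\min}(H)$ for the ground energy. The *ground energy problem* asks, given an $n$-qubit Hamiltonian $H$ and numbers $E_{\rm yes}<E_{\rm no}$, whether $\lambda_{\min}(H)\le E_{\rm yes}$ or $\lambda_{\min}(H)\ge E_{\rm no}$. It is promised that one of the two holds, and that the coefficients of $H$ and $(E_{\rm no}-E_{\rm yes})^{-1}$ are bounded by a polynomial in $n$.

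**Theorem 2.** *For every easy-axis $J$, the ground energy problem for (1) on bipartite graphs is StoqMA-complete. For every easy-axis ferromagnet, it is also StoqMA-complete on general graphs.*

Since StoqMA contains NP, this rules out efficient quantum algorithms as well, unless $\mathrm{NP}\subseteq\mathrm{BQP}$. Our next result concerns extensive errors.

**Theorem 3.** *Fix an easy-axis $J$ and $\beta>0$. There is a constant $\Delta$ such that the following holds for Hamiltonians (1) on $n$-vertex bipartite graphs of maximum degree $\Delta$, with $w_{uv}\in[0,1]$ and $|f_v|\le\Delta$. It is NP-hard to approximate $\lambda_{\min}(H)$ within additive error $n$, and it is NP-hard to approximate $\operatorname{tr}e^{-\beta H}$ within a factor $e^n$.*

**Remark 4.** Both inequalities in Definition 1 matter. If $J_x=J_y=0$, the ground energy on bipartite graphs is a minimum cut. If $J_z=0$, the FPRAS of [BG17] applies on bipartite graphs. We prove nothing about the remaining range $0<|J_z|\le\max\{|J_x|,|J_y|\}$.

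In the following, we give an overview of the proofs.

### 2.1 A normal form

On a bipartite graph, we may conjugate every qubit on one side by $X$, which negates $J_y$ and $J_z$. We may also conjugate one side by $Z$, which negates $J_x$ and $J_y$. On any graph, rotating all qubits by $\pi/2$ about the $z$-axis exchanges $J_x$ and $J_y$. These operations preserve the spectrum, the weights and the magnitudes of the fields.

Hence for both theorems we may assume, as we do from now on, that

$$
J_z>J_x\ge|J_y|,\qquad J_x>0. \tag{2}
$$

For an easy-axis ferromagnet only the rotation is needed, so (2) may be assumed on general graphs too. Put

$$
a:=J_x+J_y\ge0,\qquad b:=J_x-J_y\ge 0.
$$

The off-diagonal part of $h_{uv}$ exchanges $|01\rangle\leftrightarrow|10\rangle$ with amplitude $-a$, and $|00\rangle\leftrightarrow|11\rangle$ with amplitude $-b$. Thus $H$ is *stoquastic*: its off-diagonal entries are nonpositive.

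### 2.2 A block that feels only Ising couplings

Every edge of (1) carries exchange along with its Ising coupling, and nonnegative weights cannot cancel it. We remove the exchange by encoding a qubit in a block whose two lowest states have the same parity. A single $X$ or $Y$ changes parity, so it vanishes on these states.

When $b=0$, a single edge is such a block. When $b>0$, the two states are split by tunneling, and we need a block for which the splitting is small but not too small.

**Lemma 5.** *Suppose $b>0$. Let $K=\sum_{pq}(h_{pq}+J_z)$, summed over the edges of the complete bipartite graph $K_{r,r}$. There are constants $c,C>0$ such that, for all sufficiently large $r$, the operator $K$ has orthonormal eigenvectors $\psi_\pm$ with eigenvalues $E_\pm$ satisfying the following.*

1. *$e^{-Cr}\le E_--E_+\le e^{-cr}$, and every other eigenvalue is at least $E_++1$.*
2. *Let $P$ project onto the span of $\psi_\pm$. For every qubit $p$ of the block, $PX_pP=PY_pP=0$ and $PZ_pP=\zeta_p\bar Z$ with $\zeta_p\ge1/2$, where $\bar Z:=|\psi_+\rangle\langle\psi_-|+|\psi_-\rangle\langle\psi_+|$.*

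Lemma 5 is proved in Section 6. We will take $r=O(\log n)$ and use the splitting itself as a transverse field.

### 2.3 A chain of reductions and proof of Theorem 2

For classes of Hamiltonians, write $\mathcal A\le\mathcal B$ if the following holds. Given $\varepsilon>0$ and $H\in\mathcal A$ on $n$ qubits with coefficients at most $M_0$ in magnitude, one can compute $H'\in\mathcal B$ and a number $e$ with

$$|\lambda_{\min}(H')-e-\lambda_{\min}(H)|\le\varepsilon.$$

The running time, the number of qubits of $H'$ and its coefficients must all be $\mathrm{poly}(n,M_0,1/\varepsilon)$. This relation is transitive.

Define the auxiliary interaction

$$t_{uv}:=-\big(J_x^2X_uX_v+J_y^2Y_uY_v\big).$$

A *kinetic term* means $-X_u$ if $b>0$, and $-(X_uX_v+Y_uY_v)$ if $b=0$.

**Definition 6.** Each class below allows arbitrary real fields $f_vZ_v$, together with nonnegative multiples of the listed terms.

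- $\mathcal H_0$, the transverse-field Ising model: $-X_u$ and $\pm Z_uZ_v$.
- $\mathcal H_1$: kinetic terms and $\pm Z_uZ_v$.
- $\mathcal H_2$, where each qubit is *heavy* or *light*: kinetic terms on heavy qubits, $-Z_uZ_v$ with $u$ heavy, and $t_{uv}$ with $u,v$ light.
- $\mathcal H_3$, where each qubit has color $0$ or $1$: $h_{uv}$ between different colors, and $t_{uv}$ within a color.
- $\mathcal H_4$, where each qubit has color $0$ or $1$: only $h_{uv}$ between different colors.

**Lemma 7.** $\mathcal H_0\le\mathcal H_1\le\mathcal H_2\le\mathcal H_3\le\mathcal H_4$.

Lemma 7 is proved in Section 7. We use two known results.

**Theorem 8** ([BBT06, BH17]). *The ground energy problem for sums of stoquastic two-qubit terms is in StoqMA. The ground energy problem for $\mathcal H_0$ is StoqMA-hard.*

The result of [BH17] allows either sign in front of $X_u$. Conjugation by $Z_u$ brings it to the form above.

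*Proof of Theorem 2.* The class $\mathcal H_4$ is exactly (1) on bipartite graphs. Hardness follows from Theorem 8 and Lemma 7, with $\varepsilon$ equal to a third of the promise gap. Membership follows from Theorem 8, since $H$ is stoquastic under (2). ∎

### 2.4 The classical limit and proof of Theorem 3

A *classical instance* is a graph with weights $w_{pq}\ge0$ and real fields $\varphi_p$. It assigns to vectors $v_p=(x_p,y_p,z_p)$ in the unit ball the reward

$$
R(v):=\sum_{pq}w_{pq}\langle v_p,v_q\rangle_J+\sum_p\varphi_pz_p,\qquad
\langle v,v'\rangle_J:=J_xxx'+J_yyy'+J_zzz'.
$$

Put $\varphi:=J_z+\frac54J_x$.

**Lemma 9.** *There is $g>0$, depending only on $J$, such that the following holds. Given a cubic graph $G$ on $k$ vertices and $\omega\ge1$, one can efficiently construct a bipartite classical instance with $8k$ vertices, maximum degree $4$, weights at most $\omega$ and fields $|\varphi_p|\le\varphi$, for which*

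$$\max R=\big(\omega J_z+6\varphi-3J_z\big)k+g\cdot\mathrm{MaxCut}(G)+O(k/\omega).$$

**Lemma 10.** *Given a classical instance, replace each vertex $p$ by $r$ qubits with field $-r\varphi_p$, and each edge $pq$ by a copy of $K_{r,r}$ with weights $w_{pq}$. The resulting Hamiltonian $H^{(r)}$ satisfies*

$$\Big|\,r^{-2}\lambda_{\min}(H^{(r)})+\max R\,\Big|\le\frac1r\Big(8J_z\sum_{pq}w_{pq}+2\sum_p|\varphi_p|\Big).$$

Both lemmas are proved in Section 8.

*Proof of Theorem 3.* Max-Cut is APX-hard on cubic graphs [AK00]. So for some $c_0>0$, it is NP-hard to approximate $\mathrm{MaxCut}(G)$ within additive error $c_0k$.

Take $\omega\ge\max\{1,\varphi\}$, apply Lemmas 9 and 10, and let $H=H^{(r)}/\omega$. This instance has $n=8kr$ qubits and meets the stated bounds with $\Delta=4r$. Moreover,

$$-\frac{\omega}{r^2}\lambda_{\min}(H)=\big(\omega J_z+6\varphi-3J_z\big)k+g\cdot\mathrm{MaxCut}(G)+O\Big(\frac k\omega+\frac{k\omega}r\Big).$$

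We also have $0\le\log\operatorname{tr}e^{-\beta H}+\beta\lambda_{\min}(H)\le n\log2$. Hence either approximation in the theorem determines $\mathrm{MaxCut}(G)$ up to an error

$$O\big(k/\omega+(1+\beta^{-1})k\omega/r\big).$$

This is less than $c_0k$ if we choose first $\omega$ and then $r$ to be sufficiently large constants. ∎

## 3 Related works and discussions

**Hamiltonian complexity with restricted signs.** Cubitt and Montanaro [CM16] classified two-qubit interactions when the weights may have either sign. Their classification does not distinguish ferromagnets from antiferromagnets. Piddock and Montanaro [PM17], and later Marwaha and Sud [MS26], studied nonnegative weights without local fields. Their hardness results concern frustrated interactions, and do not cover ferromagnets or bipartite graphs of the kind considered here.

Schuch and Verstraete [SV09] proved QMA-hardness of the Heisenberg model with local fields pointing in arbitrary directions. In (1), all fields lie along the easy axis and the Hamiltonian stays stoquastic. To our knowledge, no hardness result was previously known for the ground energy of the ferromagnets in Theorem 2.

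**Perturbative gadgets.** Second-order gadgets with mediator qubits go back to [KKR06, OT08]. Lemma 11 below is a ground-energy version of the reduction lemmas of Bravyi and Hastings [BH17], who also use the dual-rail encoding of Section 7.1. Gadgets of growing size appear in [MS26], where they are spin chains. Our block is a bipartite relative of the Lipkin–Meshkov–Glick model. We analyze it using the Holstein–Primakoff limit [HP40] and an exponential-weight estimate in the style of Combes and Thomas [CT73]. Lemma 10 is an application of Lieb's coherent-state bound [Lie73].

**Beyond the easy axis.** Suppose $J_x\ge\max\{|J_y|,|J_z|\}$. Then $R$ is maximized by vectors of the form $(\sqrt{1-z^2},0,z)$. Each edge term becomes a nonnegative combination of the two concave functions $\sqrt{(1-z^2)(1-z'^2)}\pm zz'$. So the classical problem is a convex program, and the reduction of Theorem 3 stops exactly at the Heisenberg point.

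Our proof of Theorem 2 uses polynomially large weights and unbounded degrees. We leave open whether it holds on the square lattice.

## 4 Organization of the paper

Section 5 fixes notation and states the perturbation lemma. Section 6 analyzes the ferromagnetic block. Section 7 gives the four reductions behind Theorem 2, and Section 8 proves the two lemmas behind Theorem 3. The perturbation lemma is proved in Appendix A.

## 5 Preliminaries

### 5.1 Notations and conventions

We use $Z|0\rangle=|0\rangle$, write $\preceq$ for the positive semidefinite order, and identify scalars with multiples of the identity. Implicit constants depend only on $J$.

In a reduction, additive constants in a Hamiltonian are absorbed into the number $e$. Irrational coefficients are rounded to inverse-polynomial precision. This changes the ground energy by at most the sum of the rounding errors.

### 5.2 Perturbation theory

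**Lemma 11.** *Let $H_0\succeq0$, let $P$ project onto its kernel, and suppose $H_0\succeq I-P$. Let $H_0^+$ be the pseudoinverse of $H_0$. Let $V,W$ be Hermitian with $PVP=0$, $\|V\|\le M$ and $\|W\|\le M^2$. On the range of $P$, define*

$$H_{\rm eff}:=PWP-PVH_0^+VP.$$

*If $\Lambda\ge8M>0$, then*

$$\big|\lambda_{\min}(\Lambda^2H_0+\Lambda V+W)-\lambda_{\min}(H_{\rm eff})\big|\le9M^3/\Lambda .$$

If $H_0$ has a constant gap $\gamma$ instead of $1$, we apply the lemma to $H_0/\gamma$, $V/\sqrt\gamma$ and $\Lambda\sqrt\gamma$. This leaves $H_{\rm eff}$ unchanged.

In our applications, $H_0$ is a sum of terms acting on disjoint sets of qubits, which we call *gadgets*. A gadget is *excited* if its state is orthogonal to the kernel of its term.

**Fact 12.** *Suppose $V=\sum_eV_e$, and that $V_eP$ maps into the subspace where exactly the gadgets in a nonempty set $S_e$ are excited. If the sets $S_e$ are distinct, then $PVP=0$ and*

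$$PVH_0^+VP=\sum_ePV_eH_0^+V_eP.$$

Indeed, these subspaces are invariant under $H_0$, mutually orthogonal, and orthogonal to its kernel.

## 6 Spectrum of the ferromagnetic block

In this section, we prove Lemma 5. Throughout, $b>0$.

### 6.1 Reduction to the symmetric subspace

For $\alpha\in\{x,y,z\}$, let $A_\alpha$ and $B_\alpha$ be the sums of the corresponding Pauli matrix over the two sides of the block. Then

$$K=J_zD-T,\qquad D:=r^2-A_zB_z,\qquad T:=J_xA_xB_x+J_yA_yB_y .$$

The operator $\mathbf A^2:=\sum_\alpha A_\alpha^2$ has eigenvalues $\ell(\ell+2)$ for $\ell=r,r-2,\dots$, and $\ell=r$ corresponds to the vectors symmetric under permutations of that side. The same holds for $\mathbf B^2$. Let $\mathcal S$ be the subspace where both equal $r(r+2)$. It is invariant under $K$.

We use the inequalities $\pm A_\alpha B_\alpha\preceq\frac12(A_\alpha^2+B_\alpha^2)$ twice. First,

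$$
T\preceq\tfrac{J_x}2\big(\mathbf A^2+\mathbf B^2-A_z^2-B_z^2\big)\preceq J_x(D+2r). \tag{3}
$$

Since $D\succeq0$, this gives $K\succeq-2J_xr$. Second, $K\succeq J_zr^2-\frac{J_z}2(\mathbf A^2+\mathbf B^2)$. On $\mathcal S^\perp$ we have $\mathbf A^2+\mathbf B^2\preceq r(r+2)+(r-2)r=2r^2$, so $K\succeq0$ there. Hence every eigenvector with a negative eigenvalue lies in $\mathcal S$.

The space $\mathcal S$ has an orthonormal basis $|i,j\rangle$ with $0\le i,j\le r$. Here $|i,j\rangle$ is the uniform superposition of strings with $i$ ones on the first side and $j$ ones on the second. In this basis $D$ is diagonal, with $D(i,j)=2r(i+j)-4ij$. The matrix $T$ is symmetric and entrywise nonnegative, and its nonzero entries are given by

$$
\begin{aligned}
\langle i+1,j+1|T|i,j\rangle&=b\sqrt{(i+1)(r-i)(j+1)(r-j)},\\
\langle i+1,j-1|T|i,j\rangle&=a\sqrt{(i+1)(r-i)\,j\,(r-j+1)}.
\end{aligned}\tag{4}
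$$

The global flip $F:=\prod_pX_p$ maps $|i,j\rangle$ to $|r-i,r-j\rangle$. It commutes with $K$ and with the parity $\prod_pZ_p$, and the parity also commutes with $K$.

Let $N(i,j):=\min\{i+j,\,2r-i-j\}$. When $i+j\le r$ we have $4ij\le(i+j)^2\le r(i+j)$. Together with flip symmetry, this gives

$$D\ge rN. \tag{5}$$

### 6.2 Localization of low-energy states

**Lemma 13.** *There are constants $\theta,C_1>0$ such that every real unit eigenvector $\psi$ of $K$ with eigenvalue $E<0$ satisfies $\sum_se^{\theta N(s)}\psi(s)^2\le C_1$.*

*Proof.* Choose $\theta>0$ with $J':=J_x\cosh\theta<J_z$, and let $\phi=e^{\theta N/2}\psi$. Pair the eigenvalue equation with $e^{\theta N}\psi$ and use the symmetry of $T$:

$$\langle\phi,(J_zD-E)\phi\rangle=\sum_{s,s'}T_{ss'}\cosh\Big(\tfrac\theta2\big(N(s)-N(s')\big)\Big)\phi(s)\phi(s').$$

Along a nonzero entry of $T$, the value of $N$ changes by at most $2$. So by (3), the right side is at most

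$$\cosh\theta\,\langle|\phi|,T|\phi|\rangle\le J'\langle\phi,(D+2r)\phi\rangle.$$

Using $E<0$ and (5), we get $\langle\phi,N\phi\rangle\le N_0\|\phi\|^2$, where $N_0:=2J'/(J_z-J')$. By Markov's inequality, the set $\{N\le2N_0\}$ carries at least half of $\|\phi\|^2$. Hence $\|\phi\|^2\le2e^{2\theta N_0}$. ∎

### 6.3 The two lowest eigenvectors

By (4), as $r\to\infty$ the entries of $K/r$ at fixed indices converge to those of the operator

$$K_\infty=2J_z(c_1^\dagger c_1+c_2^\dagger c_2)-a(c_1^\dagger c_2+c_1c_2^\dagger)-b(c_1^\dagger c_2^\dagger+c_1c_2)$$

on $\ell^2(\mathbb N^2)$, where $c_1,c_2$ are bosonic annihilation operators. Write $c_m=(q_m+\mathrm ip_m)/\sqrt2$, and set $q_\pm=(q_1\pm q_2)/\sqrt2$ and $p_\pm=(p_1\pm p_2)/\sqrt2$. Then

$$K_\infty=\sum_\pm\big[(J_z\mp J_x)q_\pm^2+(J_z\mp J_y)p_\pm^2\big]-2J_z .$$

This is a pair of harmonic oscillators. With $\nu_\pm:=\sqrt{(J_z\mp J_x)(J_z\mp J_y)}>0$, it has the simple lowest eigenvalue $\lambda_0=\nu_++\nu_--2J_z$, and its spectral gap is $2\min\nu_\pm$. Since $J_x\ne J_y$, the AM–GM inequality gives $\lambda_0<0$.

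The ground state $\Omega$ is a centered Gaussian. So its coefficients decay faster than any power and vanish when $i+j$ is odd, and we may take $\Omega(0,0)>0$.

Let $E_\pm$ be the lowest eigenvalue of $K$ among vectors of even parity with $F=\pm1$. Let $\psi_\pm$ be a corresponding real unit eigenvector. For $\psi\in\mathcal S$, define two vectors in $\ell^2(\mathbb N^2)$ by

$$\psi^\uparrow(i,j):=\psi(i,j),\qquad\psi^\downarrow(i,j):=\psi(r-i,r-j)\qquad\text{for }i+j<r,$$

and by zero elsewhere.

**Lemma 14.** *Let $c_2:=\frac12\min\{-\lambda_0,2\nu_+,2\nu_-\}$. For large $r$, the only eigenvalues of $K$ below $(\lambda_0+c_2)r$, counted with multiplicity, are $E_+$ and $E_-$. Moreover $E_\pm/r\to\lambda_0$, and with suitable signs,*

$$(\psi_\pm^\uparrow,\psi_\pm^\downarrow)\to(\Omega,\pm\Omega)/\sqrt2\quad\text{in norm.}$$

*Proof.* Let $\Omega'$ be a truncation of $\Omega$ to a fixed finite set of indices. For large $r$, the trial vectors $\Omega'\pm F\Omega'$ have even parity, and their Rayleigh quotients for $K/r$ converge to that of $\Omega'$ for $K_\infty$. Enlarging the truncation gives $\limsup E_\pm/r\le\lambda_0$.

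Now take any sequence of real unit eigenvectors $\psi$, with $r\to\infty$ and eigenvalues $E<(\lambda_0+c_2)r$. They lie in $\mathcal S$, and $E/r\ge-2J_x$. By Lemma 13, along a subsequence $(\psi^\uparrow,\psi^\downarrow)$ converges in norm to a unit vector with exponentially decaying coefficients, and $E/r$ converges too.

Each row of the eigenvalue equation has at most five terms, so it passes to the limit. The limit is therefore an eigenvector of $K_\infty\oplus K_\infty$ with eigenvalue at most $\lambda_0+c_2$. This eigenvalue must be $\lambda_0$, so the limit lies in the span of $(\Omega,0)$ and $(0,\Omega)$.

Inner products also pass to the limit. Three orthonormal eigenvectors below $(\lambda_0+c_2)r$ therefore cannot exist for infinitely many $r$. Finally, $\psi_\pm^\downarrow=\pm\psi_\pm^\uparrow$, which identifies the limits up to sign. ∎

### 6.4 The splitting and proof of Lemma 5

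The bound on the other eigenvalues in item 1 follows from Lemma 14.

For item 2, note that $X_p$ and $Y_p$ change parity, so $PX_pP=PY_pP=0$. The operator $Z_p$ anticommutes with $F$, so $PZ_pP=\zeta_p\bar Z$ with $\zeta_p=\langle\psi_+,Z_p\psi_-\rangle$. For $p$ on the first side, permutation symmetry gives

$$\zeta_p=\sum_{i,j}(1-2i/r)\,\psi_+(i,j)\,\psi_-(i,j).$$

This tends to $1$ by Lemmas 13 and 14. The second side is treated in the same way.

It remains to bound $E_--E_+$. Let $\mathcal C$ be the connected component of $(0,0)$ in the graph of nonzero entries of $T$. Since $b>0$, it contains every $(i,i)$, and so it is invariant under $F$.

Restriction to $\mathcal C$ commutes with $K$ and $F$, and $\psi_\pm(0,0)>0$ for large $r$. By Lemma 14, the restrictions of $\psi_\pm$ are therefore nonzero multiples of $\psi_\pm$. Thus both vectors are supported on $\mathcal C$. By the Perron–Frobenius theorem, the lowest eigenvector on $\mathcal C$ is unique and positive, and hence invariant under $F$. So it is $\psi_+$.

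For any real function $\chi$ on $\mathcal C$, the eigenvalue equation for $\psi_+$ gives

$$
\langle\chi\psi_+,(K-E_+)\chi\psi_+\rangle=\frac12\sum_{s,s'}T_{ss'}\psi_+(s)\psi_+(s')\big(\chi(s)-\chi(s')\big)^2. \tag{6}
$$

**Upper bound.** Take $\chi(i,j)=\operatorname{sign}(r-i-j)$. Then $\chi\psi_+$ has even parity and $F=-1$, and its norm tends to $1$. Only pairs with $N(s),N(s')\ge r-2$ contribute to (6). By Lemma 13 and $\|T\|\le2J_xr^2$, we obtain $E_--E_+=O(r^2e^{-\theta r})$.

**Lower bound.** In the eigenvalue equation for $\psi_+$ at $(i+1,i+1)$, keep only the neighbor $(i,i)$:

$$\big(4J_z(i+1)(r-i-1)-E_+\big)\,\psi_+(i+1,i+1)\ge b\,(i+1)(r-i)\,\psi_+(i,i).$$

For $0\le i<r$ we have $-E_+\le2J_xr\le2J_x(i+1)(r-i)$. It follows that

$$\psi_+(i+1,i+1)\ge\frac b{4J_z+2J_x}\,\psi_+(i,i).$$

Since $\psi_+(0,0)\to\Omega(0,0)/\sqrt2>0$, we get $\psi_+(i,i)\ge e^{-O(r)}$ for every $i$.

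Now take $\chi=\psi_-/\psi_+$, so that the left side of (6) equals $E_--E_+$. By Lemma 14, $\chi(0,0)=-\chi(r,r)\to1$. So $\chi$ changes by at least $1/r$ along some step $(i,i)\to(i+1,i+1)$. The entry of $T$ on this step is at least $b$, and its term in (6) alone gives $E_--E_+\ge e^{-O(r)}$. This proves Lemma 5. ∎

## 7 The gadget reductions

In this section, we prove Lemma 7. In each step we specify $H_0$, $V$ and $W$ so that $\Lambda^2H_0+\Lambda V+W$ belongs to the next class and $H_{\rm eff}$ equals the given Hamiltonian, both up to known constants. The norms of $V$ and $W$ are polynomially bounded, so Lemma 11 gives error $\varepsilon$ for a polynomially large $\Lambda$. Terms that a step does not mention are copied into $W$. Put $\alpha:=J_x^2+J_y^2>0$.

### 7.1 Transverse fields from exchange: $\mathcal H_0\le\mathcal H_1$

If $b>0$, the two classes are equal. If $b=0$, give each qubit $u$ a partner $u'$ and let

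$$H_0=\sum_u\tfrac12(1+Z_uZ_{u'}),\qquad V=0.$$

Identify $|01\rangle$ and $|10\rangle$ on $uu'$ with $|0\rangle$ and $|1\rangle$. On the kernel, $Z_u$ acts as $Z$ and $\frac12(X_uX_{u'}+Y_uY_{u'})$ acts as $X$. Substituting the latter for $X_u$ in the given Hamiltonian defines $W$.

### 7.2 Repulsion from exchange: $\mathcal H_1\le\mathcal H_2$

Declare all existing qubits heavy. For each term $\kappa Z_uZ_v$ with $\kappa>0$, add two light qubits $m,m'$ with gadget term

$$t_{mm'}+\tfrac{3\alpha}8(Z_m-Z_{m'})+\tfrac{5\alpha}4 .$$

On the span of $|00\rangle$ and $|11\rangle$, its eigenvalues are $\frac{5\alpha}4\pm(J_x^2-J_y^2)\ge\frac\alpha4$. On the span of $|01\rangle$ and $|10\rangle$, it acts as $\alpha(\frac54+\frac34Z-X)$, with eigenvalues $0$ and $\frac{5\alpha}2$. Let $\xi$ and $\xi'$ be the corresponding eigenvectors. On this span $Z_{m'}=-Z_m$, and with a suitable sign for $\xi'$,

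$$\big(Z_m+\tfrac35\big)\xi=\tfrac45\xi',\qquad\big(Z_{m'}-\tfrac35\big)\xi=-\tfrac45\xi'.$$

For $s>0$, let

$$V_e=-s\Big[Z_u\big(Z_m+\tfrac35\big)+Z_v\big(Z_{m'}-\tfrac35\big)\Big].$$

This consists of ferromagnetic heavy–light couplings and fields. It maps $\phi\otimes\xi$ to $-\frac{4s}5(Z_u-Z_v)\phi\otimes\xi'$. By Fact 12, its contribution to $H_{\rm eff}$ is

$$-\frac{16s^2}{25}\cdot\frac2{5\alpha}(Z_u-Z_v)^2=\frac{64s^2}{125\alpha}\,(Z_uZ_v-1).$$

Choose $s$ so that the coefficient equals $\kappa$.

### 7.3 Heavy qubits from blocks: $\mathcal H_2\le\mathcal H_3$

Give all light qubits color $0$. Replace each heavy qubit by a complete bipartite block whose two sides have colors $0$ and $1$. In both cases below, the projector $P$ satisfies

$$PX_pP=PY_pP=0,\qquad PZ_pP=\zeta_pZ_u,\qquad\zeta_p\ge\tfrac12 \tag{7}$$

for every qubit $p$ in the block of $u$, where $Z_u$ acts on the encoded qubit.

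To realize $-Z_uZ_v$ with $u$ heavy, put into $W$ an edge $h_{pq}$ from a color-$1$ qubit $p$ of the block of $u$. Its other endpoint $q$ is a color-$0$ qubit of the block of $v$, or $v$ itself if $v$ is light. By (7), this edge acts as $-J_z\zeta_p\zeta_qZ_uZ_v$, where $\zeta_q:=1$ for a light qubit. Fields are realized in the same way. Only the kinetic terms remain.

**Case 1: $b=0$.** The block of $u$ is a single edge $u^0u^1$, with gadget term $h_{u^0u^1}+J_z$. Its kernel is spanned by $|00\rangle$ and $|11\rangle$, so (7) holds with $\zeta_p=1$. Its other eigenvectors are $\eta_\pm=(|01\rangle\pm|10\rangle)/\sqrt2$, with eigenvalues $2(J_z\mp J_x)>0$.

For a term $-\kappa(X_uX_v+Y_uY_v)$, let $V_e=s(t_{u^0v^0}+t_{u^1v^1})$. This annihilates the encoded states $|00\rangle$ and $|11\rangle$ of $u,v$. It maps each of the encoded states $|01\rangle$ and $|10\rangle$ to

$$-2sJ_x^2\big(|01\rangle|10\rangle+|10\rangle|01\rangle\big)=-2sJ_x^2\big(\eta_+\otimes\eta_+-\eta_-\otimes\eta_-\big).$$

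Exactly the blocks of $u$ and $v$ are excited, so Fact 12 applies. With $\rho:=J_x^4\big(\frac1{J_z-J_x}+\frac1{J_z+J_x}\big)$, the contribution to $H_{\rm eff}$ is

$$-\rho s^2\big(|01\rangle+|10\rangle\big)\big(\langle01|+\langle10|\big)=-\frac{\rho s^2}2\big(X_uX_v+Y_uY_v+1-Z_uZ_v\big).$$

Choose $\rho s^2=2\kappa$, and cancel the unwanted term $+\kappa Z_uZ_v$ by a ferromagnetic edge in $W$.

**Case 2: $b>0$.** Let the kinetic terms be $-\Gamma_uX_u$. At a cost of $\varepsilon/2$ in the ground energy, we may assume that $\Gamma_u\ge\Gamma:=\varepsilon/(2n)$ for every heavy $u$.

Use the block of Lemma 5, with encoded basis $(\psi_+\pm\psi_-)/\sqrt2$. Then (7) holds, and $2|\psi_-\rangle\langle\psi_-|$ is the encoded operator $1-X$. Put $\tau:=(E_--E_+)/2$, and give every edge in the block of $u$ the weight $\Gamma_u/\tau$. Up to a constant, the Hamiltonian of this block is

$$\frac{\Gamma_u}\tau\widetilde K_u+2\Gamma_u|\psi_-\rangle\langle\psi_-|_u,\qquad\widetilde K:=K-E_+-2\tau|\psi_-\rangle\langle\psi_-| .$$

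By Lemma 5, $\widetilde K$ vanishes on the encoded qubit and is at least $1$ on its orthogonal complement. Apply Lemma 11 with

$$\Lambda^2=\Gamma/\tau,\qquad H_0=\sum_u(\Gamma_u/\Gamma)\widetilde K_u,\qquad V=0.$$

The terms $2\Gamma_u|\psi_-\rangle\langle\psi_-|_u$ go into $W$, where they contribute the required $\Gamma_u(1-X_u)$.

Since $\zeta_p\ge1/2$, the norm of $W$ has a polynomial bound independent of $r$. Since $\tau\le e^{-cr}$, some $r=O(\log(2nM_0/\varepsilon))$ makes the error at most $\varepsilon/2$, where we assume $M_0\ge1\ge\varepsilon$. Since $2\tau\ge e^{-Cr}$, all weights are then polynomially bounded.

Finally, $K$ is a matrix of polynomial dimension, and $E_\pm$ are separated from each other and from the rest of its spectrum by inverse-polynomial gaps. So $E_+$, $\tau$ and the numbers $\zeta_p$ can be computed to the required precision in polynomial time.

### 7.4 Removing the auxiliary interaction: $\mathcal H_3\le\mathcal H_4$

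For each term $\kappa t_{uv}$, add a qubit $m$ of the color opposite to that of $u$ and $v$. Its gadget term is $\frac12(1-Z_m)$. Let

$$V_e=s\big(h_{um}+h_{vm}+J_zZ_u+J_zZ_v\big),\qquad L_u:=J_xX_u+\mathrm iJ_yY_u .$$

Then $V_e(\phi\otimes|0\rangle)=-s(L_u+L_v)\phi\otimes|1\rangle$. Direct multiplication gives

$$L_u^\dagger L_u=\alpha-2J_xJ_yZ_u,\qquad L_u^\dagger L_v+L_v^\dagger L_u=-2t_{uv}.$$

By Fact 12, the contribution to $H_{\rm eff}$ is

$$2s^2\big(t_{uv}+J_xJ_y(Z_u+Z_v)-\alpha\big).$$

Choose $2s^2=\kappa$, and cancel the induced fields in $W$. This completes the proof of Lemma 7. ∎

## 8 Hardness in the classical limit

### 8.1 A gadget for Max-Cut (Proof of Lemma 9)

For each vertex $u$ of $G$, create two vertices $u^0,u^1$ joined by an edge of weight $\omega$. Replace each edge of $G$ by two opposite arcs. For each arc $(u,v)$, create a path $u^0,m,m',v^1$ with edge weights $w,1,w$, where $w:=3J_x/(4J_z)<1$. Put the field $\varphi$ on $m$, the field $-\varphi$ on $m'$, and no field elsewhere. The graph is bipartite, has $8k$ vertices, and has maximum degree $4$.

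**Polarized configurations.** Suppose first that the vectors at $u^0$ and $u^1$ both equal $(0,0,\sigma_u)$, with $\sigma_u=\pm1$, for every $u$. Consider the arc $(u,v)$. Write $z_m=1-\xi$ and $z_{m'}=-1+\xi'$ with $\xi,\xi'\in[0,2]$, and put

$$\mu:=J_x\big(\tfrac54+\tfrac34\sigma_u\big),\qquad\mu':=J_x\big(\tfrac54-\tfrac34\sigma_v\big).$$

After optimizing the transverse coordinates, the reward of the path and its two fields is $2\varphi-J_z+wJ_z(\sigma_u-\sigma_v)$ plus

$$
-\mu\xi-\mu'\xi'-J_z\xi\xi'+J_x\sqrt{\xi(2-\xi)\,\xi'(2-\xi')}. \tag{8}
$$

The last term is at most $2J_x\sqrt{\xi\xi'}$. Unless $(\sigma_u,\sigma_v)=(-1,+1)$, we have $\mu\mu'\ge J_x^2$, and then the maximum of (8) is $0$ by the AM–GM inequality.

If $(\sigma_u,\sigma_v)=(-1,+1)$, then $\mu=\mu'=J_x/2$. At $\xi=\xi'$, expression (8) equals $J_x\xi-(J_x+J_z)\xi^2$. So its maximum is a constant $g>0$.

The terms $wJ_z(\sigma_u-\sigma_v)$ cancel between opposite arcs. Each cut edge has exactly one arc going from $-1$ to $+1$. As there are $3k$ arcs, the best polarized reward is

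$$\omega J_zk+3k(2\varphi-J_z)+g\cdot\mathrm{MaxCut}(G).$$

**General configurations.** Let $v,v'$ be the vectors at $u^0,u^1$, and let $\delta:=1-zz'$. We have

$$J_xxx'+J_yyy'\le\tfrac{J_x}2(2-z^2-z'^2)\le J_x\delta,$$

and therefore $\langle v,v'\rangle_J\le J_z-(J_z-J_x)\delta$.

Both $v$ and $v'$ lie within distance $2\sqrt\delta$ of a common pole $(0,0,\pm1)$. This is trivial for $\delta\ge1$. For $\delta<1$, the numbers $z,z'$ have the same sign and magnitude at least $1-\delta$, so each squared distance to that pole is at most $2\delta$.

Moving both vectors to this pole gains at least $\omega(J_z-J_x)\delta$ on their common edge. It loses at most $12J_z\sqrt\delta$ on their six other edges. The net loss is at most $36J_z^2/(\omega(J_z-J_x))$. Doing this for all $k$ vertices proves the lemma. ∎

### 8.2 From vectors to qubits (Proof of Lemma 10)

Put every qubit that replaces $p$ in the state with Bloch vector $v_p$. This product state has energy $-r^2R(v)$, so $\lambda_{\min}(H^{(r)})\le-r^2\max R$.

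For the other direction, let $A^p_x,A^p_y,A^p_z$ be the Pauli sums over the qubits that replace $p$. The Hamiltonian is multilinear in these collective spins. It is therefore block diagonal, with blocks in which each $A^p$ acts in an irreducible representation of some spin $\ell_p/2\le r/2$.

In such a representation, the coherent states define a positive operator-valued measure $\Pi_p$ on the unit sphere, of total mass $I$. It satisfies [Lie73]

$$A^p_\alpha=\int(\ell_p+2)\,n_\alpha\,\Pi_p(dn).$$

Each block of $H^{(r)}$ is thus an average, with respect to $\bigotimes_p\Pi_p$, of values $-r^2R(v)$ with $\|v_p\|\le1+2/r$. Dividing all these vectors by $1+2/r$ puts them in the unit ball. This changes an edge term by at most $8J_zw_{pq}/r$ and a field term by at most $2|\varphi_p|/r$. The lemma follows. ∎

## Appendix A: The perturbation lemma

We prove Lemma 11. Let $H=\Lambda^2H_0+\Lambda V+W$, let $\delta=M/\Lambda\le1/8$, and let $e=\lambda_{\min}(H_{\rm eff})$. Then $|e|\le2M^2$. Write an arbitrary vector as $\psi=p+q/\Lambda$, with $Pp=p$ and $Pq=0$. Since $PVP=0$,

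$$\langle\psi,(H-e)\psi\rangle=\langle q,H_0q\rangle+2\operatorname{Re}\langle q,Vp\rangle+\langle p,(W-e)p\rangle+\mathrm{Err},$$

where

$$\mathrm{Err}=\frac{\langle q,Vq\rangle+2\operatorname{Re}\langle q,Wp\rangle}\Lambda+\frac{\langle q,(W-e)q\rangle}{\Lambda^2}.$$

Using $2M\|p\|\|q\|\le\|q\|^2+M^2\|p\|^2$, we get

$$|\mathrm{Err}|\le\delta\big(4\|q\|^2+M^2\|p\|^2\big).$$

For the upper bound, let $p$ be a unit ground state of $H_{\rm eff}$ and let $q=-H_0^+Vp$. The three main terms sum to zero. Also $\|q\|\le M$ and $\|\psi\|\ge1$. Hence $\lambda_{\min}(H)\le e+5\delta M^2$.

For the lower bound, use $\|q\|^2\le\langle q,H_0q\rangle$ and minimize over $q$:

$$\langle\psi,(H-e)\psi\rangle\ge\langle p,(W-e)p\rangle-\frac{\langle p,VH_0^+Vp\rangle}{1-4\delta}-\delta M^2\|p\|^2.$$

We have $(1-4\delta)^{-1}\le1+8\delta$, $\|VH_0^+V\|\le M^2$ and $H_{\rm eff}\succeq e$. So the right side is at least $-9\delta M^2\|p\|^2\ge-9\delta M^2\|\psi\|^2$. ∎
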